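\documentclass[twoside]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\fh{{\mathfrak h}}
\def\rr{{\mathbb R}}
\def\CAR{{\rm CAR}}
\def\st{{\langle\,\cdot\,\rangle}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\bmu{{\boldsymbol{\mu}}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\renewcommand{\Im}{{\rm Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A short proof of the Jauho-Meir-Wingreen formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} We give a short proof of the Jauho-Meir-Wingreen formula for
the transient current from a free fermionic lead into an interacting sample,
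in the full generality of the theorem of Cornean, Moldoveanu and Pillet. The
formula is the fundamental theorem of calculus applied to one scalar function.
This function vanishes at the initial time by the KMS condition, it gives the
current at the final time by the anti-commutation relations, and its derivative
is the required integrand. The argument needs no interaction picture, no
decoupled Green's functions and no auxiliary reservoirs. The Langreth identity,
from which the formula is usually deduced, comes as a by-product.
\end{quote}

\section{Introduction}

Non-equilibrium Green's functions (GFs), developed by Kadanoff and
Baym~\cite{KB} and by Keldysh~\cite{Ke}, are a standard tool in the theory of
electronic transport. Caroli et al.~\cite{Ca} applied them to the partitioned
setting, in which a small sample is connected at some instant to leads prepared
in separate equilibrium states. If the leads are free, then the current can be
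expressed through two GFs of the sample alone, however strongly the particles
interact there. This was found by Meir and Wingreen~\cite{MW} for steady states
and by Jauho, Wingreen and Meir~\cite{JWM} in the time-dependent case. The
original derivation of the latter result, the Jauho-Meir-Wingreen (JMW)
formula, is formal. It relies on contour-ordered GFs and on the Langreth
rules~\cite{La}.

The formula became a theorem in the work of Cornean, Moldoveanu and
Pillet~\cite[Theorem~3.1]{CMP1}, which contains the only earlier rigorous proof
known to us. These authors deduce it from a two-time Langreth identity. To
establish that identity they first expand the coupled dynamics around the
decoupled one by a Duhamel formula. They then pass to the interaction picture,
commute a creation operator through the associated cocycle and its adjoint,
apply the KMS condition, and recombine the commutators. A second Duhamel
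expansion, backward in time, produces the retarded GF.

The purpose of this note is to show that one differentiation is enough,
provided that the current is written in a suitable order. The current is built
from the product $a^\ast(\psi)a(\phi)$, with $\psi$ in a lead and $\phi$ in the
sample. Lead and sample operators anti-commute, so if $\varrho$ is the
Fermi-Dirac density of the lead, then
\begin{equation}\label{order}
a^\ast(\psi)a(\phi)
=a^\ast((I-\varrho)\psi)\,a(\phi)-a(\phi)\,a^\ast(\varrho\psi).
\end{equation}
We keep the sample operator at time $t$ and slide the lead operators back to
time $0$. There the expectations of the two terms cancel, by the KMS condition.
What accumulates on the way is the JMW integral.

The ingredients of this argument have a history. The KMS condition and the
equation of motion are also the inputs of~\cite{CMP1}, and the cancellation at
time $0$ is equivalent to an intermediate identity in Section~4.1 of that
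paper. The same cancellation underlies Gaudin's proof of the thermal Wick
theorem~\cite{Ga}, and it appears in superoperator form
in~\cite[Eq.~(59)]{SW}. The freedom to reorder system and reservoir operators
before inserting the Heisenberg equation is a classical theme of quantum
optics~\cite{MAS,DDC}. Closest in spirit is the thermofield approach of Wang,
Yan and their collaborators~\cite{WC,WY} (see also~\cite{SQ} for fermionic
environments). They split the reservoir field into absorptive and emissive
parts, place these on opposite sides of the system operator, and recover the
steady-state current from Langevin equations, at a physical level of rigor. Our
contribution is to condense the proof of the transient formula into a single
interpolation, which takes place in the original algebra and is rigorous for
infinite leads.

Here is the plan of the note:
\begin{itemize}
\item Section~\ref{model} recalls the model of~\cite{CMP1}, and
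Section~\ref{results} states the JMW formula and the Langreth identity.
\item Section~\ref{proofJMW} contains the whole proof of the JMW formula. It
uses no result of~\cite{CMP1}. Section~\ref{proofL} reads off the Langreth
identity from the same computation.
\item Section~\ref{conclusion} compares the two proofs and discusses correlated
initial states.
\end{itemize}

\section{The model}\label{model}

\subsection{The one-particle setup}

The sample is a finite set $\cS$, with Hilbert space $\fh_\cS=\ell^2(\cS)$ and
Hamiltonian $h_\cS$. For $j=1,\ldots,m$, lead $j$ has a Hilbert space $\fh_j$
and a self-adjoint Hamiltonian $h_j$, which may be unbounded and of any
spectral type. On $\fh=\fh_\cS\oplus\fh_1\oplus\cdots\oplus\fh_m$ we set
\[
h=h_\cS\oplus h_1\oplus\cdots\oplus h_m
+\sum_{j=1}^m d_j\bigl(|\psi_j\rangle\langle\phi_j|
+|\phi_j\rangle\langle\psi_j|\bigr),
\]
with $d_j\in\rr$ and unit vectors $\psi_j\in\fh_j$, $\phi_j\in\fh_\cS$. We
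write $\nu_j$ for the spectral measure of the pair $(h_j,\psi_j)$.

\subsection{The many-body setup}

For a closed subspace $\mathfrak g\subset\fh$, let $\CAR(\mathfrak g)$ be the
$C^\ast$-algebra generated by the operators $a(f)$ and $a^\ast(f)$,
$f\in\mathfrak g$, on the fermionic Fock space over $\fh$. The map
$f\mapsto a^\ast(f)$ is a linear isometry, and the canonical anti-commutation
relations (CAR) read
\[
\{a(f),a^\ast(g)\}=\langle f|g\rangle,\qquad\{a(f),a(g)\}=0.
\]
The dynamics is $\tau_K^t(X)=\e^{\ii tK}X\e^{-\ii tK}$, where
\[
K=\dd\Gamma(h)+\xi W,\qquad W=\frac12\sum_{x,y\in\cS}w(x,y)N_xN_y.
\]
Here $\xi\in\rr$, $N_x=a^\ast(\delta_x)a(\delta_x)$, and $w$ is real, symmetric
and zero on the diagonal. The group $\tau_K$ is strongly continuous on
$\CAR(\fh)$, and for $g$ in the domain of $h$ the Heisenberg equation
\begin{equation}\label{heis}
\partial_s\tau_K^s(a^\ast(g))
=\ii\,\tau_K^s\bigl(a^\ast(hg)+\xi[W,a^\ast(g)]\bigr)
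\end{equation}
holds in norm. This is the textbook fact that the bounded perturbation $\xi W$
adds $\ii\xi[W,\,\cdot\,]$ to the generator of the free dynamics
$a^\ast(g)\mapsto a^\ast(\e^{\ii sh}g)$ without changing its
domain~\cite[Section~5.4.1]{BR}.

\subsection{The initial state}

Given $\beta_j>0$ and $\mu_j\in\rr$, let $\sigma_j$ be the automorphism group of
$\CAR(\fh_j)$ with $\sigma_j^s(a^\ast(g))=a^\ast(\e^{\ii s(h_j-\mu_j)}g)$. The
equilibrium state $\st_j$ of lead $j$ is the unique state on $\CAR(\fh_j)$
which satisfies the KMS condition: for all $X,Y\in\CAR(\fh_j)$, the function
$s\mapsto\langle X\sigma_j^s(Y)\rangle_j$ has a bounded continuous extension to
the strip $0\le\Im s\le\beta_j$, analytic in the interior, whose value at
$s+\ii\beta_j$ is $\langle\sigma_j^s(Y)X\rangle_j$ for real $s$. Being unique,
this state is invariant under the gauge transformations
$a^\ast(g)\mapsto\e^{\ii\alpha}a^\ast(g)$. We denote the Fermi-Dirac function
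by
\[
n_j(E)=\bigl[1+\e^{\beta_j(E-\mu_j)}\bigr]^{-1}.
\]

Following~\cite{CMP1}, we call a state $\st$ on $\CAR(\fh)$
$(\bbeta,\bmu)$-KMS if, for some gauge-invariant state $\st_\cS$ on
$\CAR(\fh_\cS)$,
\begin{equation}\label{product}
\langle X_1\cdots X_mX_\cS\rangle
=\langle X_1\rangle_1\cdots\langle X_m\rangle_m\langle X_\cS\rangle_\cS
\end{equation}
whenever $X_k\in\CAR(\fh_k)$ and $X_\cS\in\CAR(\fh_\cS)$. By gauge invariance,
each state on the right vanishes on monomials of odd degree.

\section{Main results}\label{results}

\subsection{Lesser and retarded Green's functions}

With $\theta$ the Heaviside function and $f,g\in\fh$, the two GFs we need are
\begin{equation}\label{GF}
\begin{split}
\langle f|G^<(t,s)|g\rangle
&=\ii\bigl\langle\tau_K^s(a^\ast(g))\,\tau_K^t(a(f))\bigr\rangle,\\
\langle f|G^R(t,s)|g\rangle
&=-\ii\theta(t-s)\bigl\langle\{\tau_K^s(a^\ast(g)),\tau_K^t(a(f))\}\bigr\rangle.
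\end{split}
\end{equation}
We abbreviate $G_j^{</R}(t,s)=\langle\phi_j|G^{</R}(t,s)|\phi_j\rangle$. Both
functions are bounded by $2$ in modulus.

\subsection{The Jauho-Meir-Wingreen current formula}

The particle current from lead $j$ into the sample is, by definition,
\begin{equation}\label{current}
I_j(t)=\ii d_j\bigl\langle\tau_K^t\bigl(a^\ast(\psi_j)a(\phi_j)
-a^\ast(\phi_j)a(\psi_j)\bigr)\bigr\rangle
=-2d_j\,\Im\bigl\langle\tau_K^t\bigl(a^\ast(\psi_j)a(\phi_j)\bigr)\bigr\rangle.
\end{equation}
The following statement is Theorem~3.1 of~\cite{CMP1}.

\begin{theorem}[The Jauho-Meir-Wingreen formula]\label{JMW}
For every $(\bbeta,\bmu)$-KMS initial state, every lead $j$ and every $t>0$,
\begin{equation}\label{formula}
I_j(t)=-2d_j^2\int_0^t\dd s\int\dd\nu_j(E)\,
\Im\Bigl\{\e^{\ii(t-s)E}\bigl(G_j^<(t,s)+n_j(E)\,G_j^R(t,s)\bigr)\Bigr\}.
\end{equation}
\end{theorem}

\begin{remark}
Neither $\xi$ nor $d_j$ has to be small, and $\st_\cS$ need not be quasi-free.
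The proof also applies, unchanged, if $W$ is any even self-adjoint element of
$\CAR(\fh_\cS)$.
\end{remark}

\subsection{The Langreth identity}

The next result is the Langreth identity of~\cite{CMP1}, with the decoupled GFs
of the lead written out. It plays no role in our proof of Theorem~\ref{JMW}.

\begin{proposition}[The Langreth identity]\label{Langreth}
For every $(\bbeta,\bmu)$-KMS initial state, every lead $j$ and all $t,t'\ge0$,
\[
\langle\phi_j|G^<(t,t')|\psi_j\rangle
=\ii d_j\int\dd\nu_j(E)\biggl[\int_0^{t'}\e^{\ii(t'-s)E}G_j^<(t,s)\,\dd s
+n_j(E)\int_0^{t}\e^{\ii(t'-s)E}G_j^R(t,s)\,\dd s\biggr].
\]
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem~\ref{JMW}}\label{proofJMW}

Fix $j$ and $t$, and put $\varrho=n_j(h_j)$ and $A=\tau_K^t(a(\phi_j))$. Let
$\cD\subset\fh_j$ be the dense subspace of vectors with bounded spectral support
for $h_j$. It is invariant under all continuous functions of $h_j$. For
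$f\in\cD$ set $c_s(f)=\tau_K^s(a^\ast(\e^{\ii(t-s)h_j}f))$ and
\begin{equation}\label{F}
F(s)=\bigl\langle c_s(f)A\bigr\rangle
-\bigl\langle\{c_s(\varrho f),A\}\bigr\rangle.
\end{equation}
We compute $F(t)$, $F(0)$ and $F'$.

\medskip\noindent{\it The final value.}
Since $\varrho f\perp\phi_j$, the anti-commutator in~\eqref{F} vanishes at
$s=t$. Hence $F(t)=\langle\tau_K^t(a^\ast(f)a(\phi_j))\rangle$.

\medskip\noindent{\it The initial value.}
For $g\in\cD$ the map $s\mapsto a^\ast(\e^{\ii s(h_j-\mu_j)}g)$ is entire, so
the KMS condition at the point $\ii\beta_j$ says that
\begin{equation}\label{KMS}
\langle a^\ast(g)X\rangle
=\bigl\langle X\,a^\ast(\e^{-\beta_j(h_j-\mu_j)}g)\bigr\rangle
\end{equation}
for $X\in\CAR(\fh_j)$. This remains true for all $X\in\CAR(\fh)$. Indeed, by
linearity and continuity we may take $X=X_1\cdots X_mX_\cS$ as
in~\eqref{product}, each factor being a monomial. On both sides, move the
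creation operator next to $X_j$, which costs at most a sign, and factorize. If
some factor other than $X_j$ is odd, both sides vanish. Otherwise no sign
occurs, and we obtain~\eqref{KMS} for $X_j$ multiplied by a constant.

Now take $X=A$ and $g=(I-\varrho)\e^{\ii th_j}f$. Because
$\e^{-\beta_j(h_j-\mu_j)}(I-\varrho)=\varrho$ on $\cD$, Eq.~\eqref{KMS} becomes
$\langle c_0(f-\varrho f)A\rangle=\langle A\,c_0(\varrho f)\rangle$. This is the
statement $F(0)=0$.

\medskip\noindent{\it The derivative.}
For $g\in\cD$ we have $hg-h_jg=d_j\langle\psi_j|g\rangle\phi_j$. Also
$[W,a^\ast(g)]=0$, since $W$ is an even element of $\CAR(\fh_\cS)$.
Thus~\eqref{heis} and the product rule give
\begin{equation}\label{dc}
\partial_sc_s(f)
=\ii d_j\langle\psi_j|\e^{\ii(t-s)h_j}f\rangle\,\tau_K^s(a^\ast(\phi_j)),
\end{equation}
and likewise with $\varrho f$ in place of $f$. By the definitions~\eqref{GF},
for $0<s<t$ the derivative of the first term of~\eqref{F} is therefore a
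multiple of $G_j^<(t,s)$, and that of the second term is a multiple of
$G_j^R(t,s)$. Written out, the identity $F(t)=\int_0^tF'(s)\,\dd s$ is
\[
\bigl\langle\tau_K^t\bigl(a^\ast(f)a(\phi_j)\bigr)\bigr\rangle
=d_j\int_0^t\Bigl(\langle\psi_j|\e^{\ii(t-s)h_j}f\rangle\,G_j^<(t,s)
+\langle\psi_j|\e^{\ii(t-s)h_j}\varrho f\rangle\,G_j^R(t,s)\Bigr)\dd s.
\]
Both sides are bounded linear functionals of $f$, so the equality extends from
$\cD$ to $\fh_j$. Taking $f=\psi_j$, and using the spectral theorem
and~\eqref{current}, we obtain~\eqref{formula}.\qed

\subsection{Proof of Proposition~\ref{Langreth}}\label{proofL}

Keep $A=\tau_K^t(a(\phi_j))$, but replace $t$ by $t'$ in the definition of
$c_s$, and hence in~\eqref{dc}. For $f\in\cD$ let $P(s)=\langle c_s(f)A\rangle$
and $Q(s)=\langle\{c_s(\varrho f),A\}\rangle$. As above, $P(0)=Q(0)$
by~\eqref{KMS} and $Q(t)=0$ by the CAR. Therefore
\[
\langle\phi_j|G^<(t,t')|f\rangle=\ii P(t')
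=\ii\int_0^{t'}P'(s)\,\dd s-\ii\int_0^tQ'(s)\,\dd s.
\]
By~\eqref{dc} and~\eqref{GF} we have
$P'(s)=d_j\langle\psi_j|\e^{\ii(t'-s)h_j}f\rangle G_j^<(t,s)$ and, for $s<t$,
$Q'(s)=-d_j\langle\psi_j|\e^{\ii(t'-s)h_j}\varrho f\rangle G_j^R(t,s)$.
Letting $f\to\psi_j$ gives the claim.\qed

\section{Concluding remarks and open problems}\label{conclusion}

The function~\eqref{F}, which at $s=t$ is the expectation of the reordered
product~\eqref{order}, separates the roles of the three features of the model:
\begin{enumerate}
\item Lead and sample operators anti-commute at equal times, so $F(t)$ gives
the current.
\item The lead starts in equilibrium, uncorrelated with the rest, so $F(0)=0$.
\item The lead is free and linearly coupled, so $F'$ involves only GFs of the
sample.
\end{enumerate}
Compared with~\cite[Section~4.1]{CMP1}, the single derivative~\eqref{dc} does
the work of both Duhamel expansions. The decoupled interacting dynamics, the
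interaction picture and the commutator computation with its cocycle have no
counterpart here. Nor do we use the two-point function of the leads or the fact
that their states are quasi-free. The Fermi-Dirac function enters only as the
solution of $\e^{-\beta_j(E-\mu_j)}(1-n)=n$.

We close with two questions which this note does not settle.

$\bullet$ {\it Correlated initial states.} The hypothesis on the state served
only to show that $F(0)=0$. For an arbitrary state on $\CAR(\fh)$, the same
proof therefore shows that $I_j(t)$ equals the right hand side
of~\eqref{formula} plus
\[
-2d_j\,\Im\bigl\langle
a^\ast(\e^{\ii th_j}(I-\varrho)\psi_j)\,\tau_K^t(a(\phi_j))
-\tau_K^t(a(\phi_j))\,a^\ast(\e^{\ii th_j}\varrho\psi_j)\bigr\rangle,
\]
where $\varrho=n_j(h_j)$. In the partition-free setting of~\cite{CMP2} one
expects this term to be the imaginary-time contribution to the current found
in~\cite{MSSL}. We have not proved this identification, which would give the
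partition-free formula asked for in~\cite{CMP1}.

$\bullet$ {\it Large times.} Eq.~\eqref{formula} is an identity at finite $t$.
Passing to the stationary formula of~\cite{MW} requires control of
$G_j^{</R}(t,t-u)$ as $t\to\infty$, and neither proof provides it.

\end{document}
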